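\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\head}[1]{\medskip\underline{\textsc{#1}}\ }
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pv}[1]{\langle #1\rangle_{\rm pv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Elastic Mean and Cauchy Fluctuations of Stress in Disordered Isostatic Granular Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We average the stress equations of a class of disordered planar arrays of rigid rough grains without a mean-field approximation. The principal-value mean of the stress is that of an incompressible elastic solid. The coarse-grained stress of a single sample has Cauchy fluctuations which do not decrease with its size, so that no deterministic stress-geometry equation survives coarse-graining. These results are exact at every size for an ensemble which may be anisotropic and inhomogeneous. They hold in the limit of large size for any independent, identically distributed disorder with a positive H\"older continuous angular density.
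\end{abstract}

\maketitle

How a static assembly of rigid grains carries a load is still disputed. With $z=3$ contacts per rough grain in 2-D, Newton's laws fix the forces, and the continuum equations of equilibrium have to be completed by a relation between stress and geometry. Edwards and Grinev \cite{EG} obtained such a relation from a truncated expansion. Its simplest form is $S_{11}-S_{22}=2S_{12}\tan\theta$, where $S$ is the local force moment and $\theta$ is a random angle. Replacing $\tan\theta$ by its mean gave them the hyperbolic Fixed Principal Axes (FPA) equation \cite{FPA}, and averaging a Fourier solution over $\theta$ gave a Green function for isotropic arrays. Neither step is controlled when $\theta$ varies in space.

Ball and Blumenfeld \cite{BB} derived a local relation from loop forces and found that its coefficients average to zero. Blumenfeld \cite{Blum} obtains a deterministic hyperbolic law by decoupling the averages of stress and of a staggered geometric tensor. DeGiuli and Schoof \cite{DS} obtain instead an elliptic, elastic law in a mean-field approximation. Elastic behaviour has also been suggested by perturbation theory \cite{Claudin} and postulated in a gauge theory \cite{gauge}. As far as we know, the average over the disorder has not been carried out exactly for Newton's equations of a granular array in a way that tests these alternatives.

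In this Letter we carry it out for a class of arrays in which the Edwards--Grinev relation holds exactly. We find that the mean stress is elastic, Eq.~(\ref{mean}), and that single samples never approach it, Eqs.~(\ref{cauchy}) and (\ref{T}). We first prove this for a solvable ensemble and then show that it is universal. The solvable case rests on the analytic averaging of Lloyd \cite{Lloyd}, known in scattering theory as the Poisson kernel \cite{Mello}. The link between such analyticity and Cauchy laws is developed in Ref.~\cite{AW}, and Cauchy statistics of local levers in isostatic networks appear in Ref.~\cite{Yan}. What is new here is that granular statics can be cast in a form to which these ideas apply, and the extension to general disorder.

The array consists of $N=L^2$ unit square cells, labelled by $\alpha$, with periodic boundaries and $L$ odd. We write vectors as complex numbers, and $v\times w=v_1w_2-v_2w_1$. Each cell holds a ring of four grains, $j=0,\dots,3$ (mod 4). Measured from the centre of the cell, grain $j$ touches a grain of the next cell at $c_j$ and touches grain $j+1$ at $p_j$, where
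\begin{equation}
c_j=\frac{i^j}{2},\qquad p_j=\frac{i^j(1+i)(1+\delta)}{4}.
\end{equation}
Every grain has $z=3$. The small random number $\delta=\delta^\alpha_1+i\delta^\alpha_2$ dilates and rotates the void inside the ring, independently in different cells.

Let grain $j$ exert the force $F_j$ at $c_j$ and $f_j$ at $p_j$. The external force $g$ on a cell is shared equally among its grains and acts at their centroids of contacts $l_j=i^jl_0$. Newton's equations are
\begin{gather}
F_j+f_j-f_{j-1}=g/4,\label{force}\\
c_j\times F_j+p_j\times f_j-p_{j-1}\times f_{j-1}=l_j\times g/4.\label{torque}
\end{gather}

For $g=0$ and every choice of the $\delta^\alpha$ they have the solution $F_j=P_0i^j$, $f_j=P_0i^j(i-1)/2$, which is a uniform pressure $P_0$. For small $|\delta|$ the line normal to each of these forces separates the two triangles of contacts which meet there. The triangles can therefore be rounded into convex grains having these lines as tangents. Adding a large enough $P_0$ to any solution makes all contacts compressive, so the grains need no cohesion.

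\head{The stress-force equation}
The force moment of a cell, which is the sum of those of its grains, is $S=\sum_jF_j\otimes c_j$. Its two columns are $X/2$ and $Y/2$, with $X=F_0-F_2$ and $Y=F_1-F_3$. Summing (\ref{force}) and (\ref{torque}) over $j$ gives $\sum_jF_j=g$ and $S_{12}=S_{21}$.

Let $F^{(l)}$ be the force which a cell exerts on its neighbour in the direction $l=1,2$, placed at their contact. In Fourier space the $l$th column of $S$ is $\cos(k_l/2)F^{(l)}$, and $\sum_l2i\sin(k_l/2)F^{(l)}=g$. Since $L$ is odd the cosines do not vanish. Hence $S$ determines the outer forces, and
\begin{equation}\label{div}
iS(k)\,\kappa=g(k),\qquad \kappa_l=2\tan(k_l/2).
\end{equation}
This is $\nabla\cdot\sigma=g$ with $k$ replaced by $\kappa$.

Put $P=(S_{11}+S_{22})/2$, $a=(S_{11}-S_{22})/2$ and $b=S_{12}$. For $k\neq0$, Eq.~(\ref{div}) is equivalent to
\begin{gather}
ma+nb=q,\label{mnq}\\
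|\kappa|^2P=na-mb-i\kappa\cdot g,\label{P}
\end{gather}
where
\[
m=2\kappa_1\kappa_2,\quad n=\kappa_2^2-\kappa_1^2,\quad q=-i(\kappa_2g_1-\kappa_1g_2).
\]
At $k=0$ the total external force must vanish. We prescribe the spatial means $P_0$ of $P$ and $s$ of $b$, so that (\ref{mnq}) also holds at $k=0$ with $m=0$, $n=1$, $q=s$. We call $(g,s)$ the load. The functions $m,n$ are real and even, and never vanish together. In real space they are commuting real symmetric matrices $\hat m,\hat n$.

\head{The stress-geometry equation}
Given outer forces with $\sum_jF_j=g$, Eq.~(\ref{force}) fixes the $f_j$ up to a common vector $f$. This vector changes the $j$th torque by $(p_j-p_{j-1})\times f$. The four changes have the form $(A,B,-A,-B)$, and $f\mapsto(A,B)$ is a bijection. So (\ref{torque}) can be solved, and then uniquely, if and only if the sum of all four equations and the sum of those for $j=0,2$ hold. The first is the symmetry of $S$. The second reads
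\[
c_0\times X+p_0\times(f_0-f_2)+p_1\times(f_3-f_1)=0.
\]
From (\ref{force}), $f_0-f_2=(Y-X)/2$ and $f_3-f_1=(X+Y)/2$. The condition becomes $(1-\delta)\times X+i(1+\delta)\times Y=0$, that is
\begin{equation}\label{geom}
a^\alpha=t^\alpha b^\alpha,\qquad t^\alpha=\tan\theta^\alpha=\delta_1^\alpha/\delta_2^\alpha .
\end{equation}
This is the Edwards--Grinev relation, with no gradient corrections. Equations (\ref{mnq})--(\ref{geom}) are equivalent to Newton's equations.

\head{The stress fluctuations}
Choose for each cell a reference parameter $\tau^\alpha=\mu^\alpha+i\gamma^\alpha$ with $\gamma^\alpha>0$, and define
\begin{equation}
a'=\frac{a-\mu b}{\sqrt\gamma},\quad b'=\sqrt\gamma\,b,\quad u=\frac{t-\mu+i\gamma}{t-\mu-i\gamma}.
\end{equation}
With $x=a'+ib'$ and $y=a'-ib'$, Eq.~(\ref{geom}) says $x=uy$, where $|u|=1$.

We regard $\mu,\gamma,u$ as diagonal matrices. Equation (\ref{mnq}) is $M_1a'+M_2b'=q$, with $M_1=\hat m\gamma^{1/2}$ and $M_2=(\hat m\mu+\hat n)\gamma^{-1/2}$. The key fact is that $M_1M_2^T=\hat m\mu\hat m+\hat m\hat n$ is symmetric. For $D=M_1+iM_2$ and its complex conjugate $\bar D$ it gives
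\[
DD^\dagger=\bar D\bar D^\dagger=M_1M_1^T+M_2M_2^T.
\]
This matrix is positive definite because $\hat m$ and $\hat n$ have no common null vector. Therefore $U=-D^{-1}\bar D$ is unitary. With $h=2D^{-1}q$, Eq.~(\ref{mnq}) becomes $y=Ux+h$, and the whole problem is
\begin{equation}\label{unitary}
(1-Uu)\,y=h.
\end{equation}
The determinant of $1-Uu$ is a polynomial in the $u^\alpha$ which equals 1 at $u=0$. If the angles have densities, the stress is thus unique with probability one. It is real, since the original equations are real.

We compare it with the field $S^e$ which minimises $\sum_\alpha W^\alpha$ subject to (\ref{mnq}) and (\ref{P}), where
\begin{equation}\label{W}
W=|y|^2=\frac{(a-\mu b)^2+\gamma^2b^2}{\gamma}.
\end{equation}
This is the stress of an incompressible elastic solid with complementary energy density $W$. Real solutions of (\ref{mnq}) satisfy $y=U\bar y+h$. One of them is $h/2$, because $U\bar h=-h$. All of them have $\|y-h\|=\|y\|$, and hence $\|y\|^2=\|h/2\|^2+\|y-h/2\|^2$. The elastic field is therefore $y^e=h/2$.

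Let $(v,w)=\sum_\alpha\bar v^\alpha w^\alpha$. Define the Hermitian matrix $\Xi$ by $i\Xi=(1+Uu)(1-Uu)^{-1}$. Then
\begin{equation}\label{Xi}
y=y^e+\tfrac i2\,\Xi h.
\end{equation}
For a non-zero load put $\xi=(h,\Xi h)/\|h\|^2$, so that $(y^e,y)=\|y^e\|^2(1+i\xi)$. The imaginary part of this identity gives
\begin{equation}\label{xi}
\xi=\frac{\sum_\alpha(b^ea-a^eb)^\alpha}{\sum_\alpha W^\alpha(S^e)}.
\end{equation}
Thus $\xi$ is the misalignment of the true and elastic stresses, summed over the sample. When $S^e$ is smooth it is a coarse-grained linear observable, and it would tend to zero if the array behaved as the elastic solid.

Consider now the \emph{elliptical ensemble}. The density of $\delta^\alpha$ depends only on $\delta^TC^{-1}\delta$, where the positive definite matrix $C=C^\alpha$ may vary from cell to cell. For instance, $\delta^\alpha$ may be uniform in a small ellipse. Writing $\delta$ as a linear image of an isotropic vector shows that $t$ has the Cauchy density $\gamma/\pi[(t-\mu)^2+\gamma^2]$, with
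\begin{equation}\label{C}
\mu=C_{12}/C_{22},\qquad\gamma=\sqrt{\det C}/C_{22}.
\end{equation}
We take these values as the reference. The $u^\alpha$ are then independent and uniform on the unit circle.

For a unit vector $e$ and a diagonal matrix $v$ with $|v^\alpha|<1$, let
\begin{equation}
Z_e(v)=\big(e,(1-Uv)^{-1}e\big).
\end{equation}
This is analytic in each $v^\alpha$, and $\re Z_e>1/2$ by (\ref{flux}) below. For $0<\lambda<1$ and any $\mathcal F$ analytic in the right half-plane, the mean value property gives
\begin{equation}\label{mvp}
\av{\mathcal F(Z_e(\lambda u))}=\mathcal F(Z_e(0))=\mathcal F(1).
\end{equation}
Take $e=h/\|h\|$ and $\mathcal F(Z)=\exp(-2\omega Z)$ with $\omega>0$. As $\lambda\to1$, $Z_e\to(1+i\xi)/2$, and bounded convergence gives $\av{\exp(-i\omega\xi)}=\exp(-\omega)$. Hence the density of $\xi$ is
\begin{equation}\label{cauchy}
\mathcal P(\xi)=\frac1{\pi(1+\xi^2)}
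\end{equation}
for every load and every size.

For $g=0$ the solutions form a plane, parametrised by $P_0$ and $s$. The spatial mean $\sigma$ of $S$ therefore obeys
\begin{equation}\label{T}
\sigma_{11}-\sigma_{22}=2T\sigma_{12},
\end{equation}
which is the macroscopic stress-geometry equation of the sample. If $\tau$ is uniform, then $b^e=s$, $a^e=\mu s$, and (\ref{xi}) becomes $\xi=(T-\mu)/\gamma$. \emph{In the homogeneous elliptical ensemble the coefficient $T$ of the whole sample has exactly the same distribution as the coefficient $t$ of one cell.}

\head{The mean stress}
By (\ref{cauchy}) the stress has in general no ordinary mean. We use the principal value
\begin{equation}
\pv O=\lim_{\eta\to0}\av{\chi(O)},\qquad\chi(O)=\frac{O}{1+\eta^2O^2},
\end{equation}
which equals the ordinary mean whenever that exists. Principal values need not be additive, so we must treat each observable directly.

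Let $O$ be any real linear functional of the field $S$ with non-random coefficients, and let $O^e$ be its value on $S^e$. By (\ref{P}) and (\ref{Xi}),
\[
O=O^e+\Delta,\qquad\Delta=\re(d,\Xi h),
\]
for a non-random vector $d$. Let $\Xi_\lambda$ be the Hermitian matrix defined by $(e,\Xi_\lambda e)=2\im Z_e(\lambda u)$. We claim that, at fixed $L$ and for any H\"older continuous densities of the $u^\alpha$,
\begin{equation}\label{abel}
\pv O=O^e+\lim_{\lambda\to1}\re\big(d,\av{\Xi_\lambda}h\big).
\end{equation}

Since $|\chi'|\le1$, the difference $\chi(O)-\chi(\Delta)$ is bounded and tends to $O^e$. It remains to average $\chi(\Delta)$. We first integrate over a common rotation $u\to e^{i\varphi}u$, with measure $\varrho(\varphi)\,d\varphi/2\pi$, where $\varrho$ is the joint density at $e^{i\varphi}u$. We then integrate over uniform $u$. The H\"older norm of $\varrho$ is bounded independently of $u$.

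If $e^{i\varphi_r}$ are the distinct eigenvalues of $Uu$ and $\Pi_r$ the spectral projectors, then
\[
\Delta=\sum_r\Delta_r,\qquad\Delta_r=\beta_r\cot\frac{\varphi+\varphi_r}2,
\]
where $\beta_r=\re(d,\Pi_rh)$ and $\sum_r|\beta_r|\le\|d\|\,\|h\|$. The poles are distinct, so for fixed $u$ the difference $\chi(\Delta)-\sum_r\chi(\Delta_r)$ is bounded uniformly in $\eta$ and $\varphi$. It tends to zero away from the poles. Each $\chi(\Delta_r)$ is odd about its pole, so we may subtract $\varrho(-\varphi_r)$ from its weight. Thus the $\varphi$ integral of $\chi(\Delta)$ tends to
\begin{equation}\label{pvsum}
\sum_r\int\Delta_r\,[\varrho(\varphi)-\varrho(-\varphi_r)]\frac{d\varphi}{2\pi},
\end{equation}
which converges absolutely. Replacing $\Xi$ by $\Xi_\lambda$ replaces $\cot(\psi/2)$ by $2\lambda\sin\psi/|1-\lambda e^{i\psi}|^2$, which is odd and smaller in modulus. So (\ref{pvsum}) is also the limit of the $\varphi$ integral of $\re(d,\Xi_\lambda h)$, and these integrals are uniformly bounded.

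To exchange the limit $\eta\to0$ with the integral over $u$ we need a bound independent of $\eta$ and $u$. Split $\Delta=\Delta_+-\Delta_-$ according to the sign of $\beta_r$, and let $\beta_\pm$ be the corresponding sums of $|\beta_r|$. Each $i\Delta_\pm$ is the boundary value of an analytic function of $e^{i\varphi}$ with non-negative real part, equal to $\beta_\pm$ at the origin. As in (\ref{mvp}), for uniform $\varphi$ it follows that $\Delta_\pm$ is a centred Cauchy variable of width $\beta_\pm$. Now
\[
|\chi(\Delta)-\chi(\Delta_+)+\chi(\Delta_-)|\le{\rm const}\sum_\pm\min(\eta^2|\Delta_\pm|^3,\eta^{-1}),
\]
and the integral of each minimum is at most $3\beta_\pm/\pi$.

Finally, $\chi(\Delta_\pm)$ is the imaginary part of the bounded analytic function $i\Delta_\pm/(1+i\eta\Delta_\pm)$. This function is real at the origin, and its real part is non-negative with mean at most $\beta_\pm$. The integral of $\chi(\Delta_\pm)\varrho$ is therefore at most $\beta_\pm\sup|\tilde\varrho|$ in modulus, where $\tilde\varrho$ is the conjugate function of $\varrho$. This is bounded by a constant times the H\"older norm of $\varrho$. Dominated convergence now proves (\ref{abel}).

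In the elliptical ensemble, (\ref{mvp}) with $\mathcal F(Z)=Z$ gives $\av{\Xi_\lambda}=0$. Hence
\begin{equation}\label{mean}
\pv O=O^e
\end{equation}
for every linear observable, local or coarse-grained. By (\ref{W}) and (\ref{C}), the local shear stiffness of the equivalent solid is proportional to $C/\sqrt{\det C}$, the normalised covariance of the geometric disorder.

For uniform $\tau$ the minimisation can be done for each $k$, giving
\begin{equation}\label{green}
a^e=q\,\re\frac{\tau}{n+\tau m},\qquad b^e=q\,\re\frac1{n+\tau m}.
\end{equation}
The ordered array $t^\alpha=\mu$ has $b=q/(n+\mu m)$, which is the FPA solution, singular along two characteristic directions. Any $\gamma>0$ removes these singularities. For $\tau=i$ and $\kappa\to k$, Eqs.~(\ref{green}) and (\ref{P}) reproduce the isotropic Green function of Ref.~\cite{EG}, except that the $g_1$ term of $\sigma_{22}$ has the opposite sign, as equilibrium requires.

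\head{Universality}
Now let the $\theta^\alpha$ (mod $\pi$) be independent, with any common density which is strictly positive and H\"older continuous. The density may be as sharply peaked as we please. Fix a finite set $J=-J$ of integer vectors containing 0. We call a field macroscopic if its Fourier transform is supported on $k=2\pi j/L$ with $j\in J$. We shall prove the following.

\emph{There is a number $\tau_*$ with $\im\tau_*>0$, depending only on the density, such that as $L\to\infty$:}

\emph{(i) $T$ converges in distribution to the Cauchy law with centre $\re\tau_*$ and width $\im\tau_*$.}

\emph{(ii) For macroscopic loads, $\xi$ computed with $\tau=\tau_*$ converges in distribution to (\ref{cauchy}).}

\emph{(iii) For these loads, the principal-value mean of each Fourier amplitude of $S$ with $j\in J$ differs from that of $S^e$ by $o(1)$ times the root mean square of $|y^e|$.}

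Take any uniform reference $\tau$. The density $\rho$ of $u^\alpha$ with respect to $d\varphi/2\pi$ is H\"older with some exponent $\nu\in(0,1)$, and $\rho\ge c$ for some $c\in(0,1)$. Let $\tilde u^\alpha$ be 0 with probability $c$, and otherwise lie on the circle with density $(\rho-c)/(1-c)$. The mean value property gives
\[
\av{\mathcal F}_\lambda\equiv\av{\mathcal F(Z_e(\lambda u))}=\av{\mathcal F(Z_e(\lambda\tilde u))}.
\]
We first control the limit $\lambda\to1$ uniformly in $L$, and then let $L\to\infty$ at fixed $\lambda$.

Put $v=\lambda\tilde u$. Define the column $y=(1-Uv)^{-1}e$ and the row $\tilde y=e^\dagger(1-Uv)^{-1}U$, so that $\partial Z_e/\partial v^\alpha=\tilde y^\alpha y^\alpha$. Taking norms in $y-e=Uvy$ and $\tilde y-e^\dagger U=\tilde yvU$ gives
\begin{align}
2\re Z_e-1&=\sum_\alpha(1-|v^\alpha|^2)|y^\alpha|^2\nonumber\\
&=\sum_\alpha(1-|v^\alpha|^2)|\tilde y^\alpha|^2.\label{flux}
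\end{align}
Changing a single $v^\alpha$ is a perturbation of rank one, so
\begin{equation}
y^\alpha=\frac{A^\alpha}{1-v^\alpha R^\alpha},\qquad\tilde y^\alpha=\frac{B^\alpha}{1-v^\alpha R^\alpha}.
\end{equation}
Here $A^\alpha$, $B^\alpha$ and $R^\alpha$ are the values at $v^\alpha=0$ of $y^\alpha$, $\tilde y^\alpha$ and $[(1-Uv)^{-1}U]_{\alpha\alpha}$. They are independent of $v^\alpha$. The factor $1-v^\alpha R^\alpha$ is a ratio of determinants which cannot vanish for $|v^\alpha|<1$, so $|R^\alpha|\le1$.

Keep in (\ref{flux}) only the cells with $v^\alpha=0$, and average. With $\Gamma(\lambda)=2\re\av Z_\lambda-1$ we find
\begin{equation}\label{AB}
\sum_\alpha\av{|A^\alpha|^2}\le\Gamma/c,\qquad\sum_\alpha\av{|B^\alpha|^2}\le\Gamma/c.
\end{equation}

Next,
\[
\frac{d}{d\lambda}\av{\mathcal F}_\lambda=\sum_\alpha\Big\langle\frac{\tilde u^\alpha\mathcal F'(Z_e)A^\alpha B^\alpha}{(1-\lambda\tilde u^\alpha R^\alpha)^2}\Big\rangle.
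\]
The $\alpha$th term is analytic in $\tilde u^\alpha$ and vanishes at 0, so its uniform average over the circle is zero. In averaging it over $\tilde u^\alpha$ we may therefore replace the weight $\rho(\varphi)-c$ by $\rho(\varphi)-\rho(-\arg R^\alpha)$. For $0\le r\le\lambda$,
\[
\int_{-\pi}^{\pi}\frac{|\psi|^\nu\,d\psi}{|1-re^{i\psi}|^2}\le{\rm const}\,(1-\lambda)^{\nu-1}.
\]
Using (\ref{AB}) and the Schwarz inequality we obtain
\begin{equation}\label{key}
\Big|\frac{d}{d\lambda}\av{\mathcal F}_\lambda\Big|\le K\|\mathcal F'\|(1-\lambda)^{\nu-1}\,\Gamma(\lambda).
\end{equation}
Here $\|\mathcal F'\|$ is the supremum over $\re Z\ge1/2$, and $K$ depends on $\rho$ but not on $L$ or $e$.

For $\mathcal F(Z)=Z$ this bounds $|d\ln\Gamma/d\lambda|$ by an integrable function. Since $\Gamma(0)=1$,
\begin{equation}\label{Gamma}
\exp(-2K/\nu)\le\Gamma(\lambda)\le\exp(2K/\nu).
\end{equation}
Inserting this in (\ref{key}), we have for $\lambda<\lambda'<1$
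\begin{equation}\label{unif}
|\av{\mathcal F}_{\lambda'}-\av{\mathcal F}_\lambda|\le K'\|\mathcal F'\|(1-\lambda)^\nu,
\end{equation}
uniformly in $L$ and $e$.

At fixed $\lambda<1$ the problem is a lattice version of the random Beltrami equation. Its homogenization is known in the continuum \cite{Astala}. We give a direct argument for our case, eliminating the short waves as in Ref.~\cite{Bourgain}.

Let $E$ project on the normalised plane waves $e_j$, $j\in J$, and let $Q=1-E$. The matrix $U$ is now a multiplier $U(k)$, which is continuous almost everywhere, does not depend on $L$, and has $U(0)=1$. Solving for $Qy$ shows that, on the range of $E$,
\begin{equation}\label{fesh}
E(1-Uv)^{-1}E=(1-U\Sigma)^{-1},
\end{equation}
where $\Sigma=\sum_{r\ge0}Ev(QUv)^rE$. The $r$th term has norm at most $\lambda^{r+1}$.

For each $r$ and $\epsilon>0$ there is a field $\Phi$ with the following properties. Each $\Phi^\alpha$ is the same bounded function of finitely many $v$'s around $\alpha$. This function does not depend on $L$ or $J$, and for $j\in J$
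\begin{equation}\label{local}
\limsup_{L\to\infty}\av{\|v(QUv)^re_j-\Phi e_j\|^2}\le\epsilon^2.
\end{equation}

For $r=0$ take $\Phi=v$. For the inductive step, note that $vQU$ does not increase the previous error. Also $QU\Phi e_j=QU\Phi_0e_j$ with $\Phi_0=\Phi-\av\Phi$, because $QUe_j=0$. The covariance of $\Phi_0$ has finite range, so every Fourier coefficient of $\Phi_0e_j$ in the orthonormal basis has mean square at most $K_\Phi/N$. Hence, for any trigonometric polynomial $V(k)$,
\[
\limsup_{L\to\infty}\av{\|(QU-V)\Phi_0e_j\|^2}\le K_\Phi\int|U-V|^2\frac{d^2k}{4\pi^2}.
\]
We choose $V$ to make this small. As $V$ is a convolution of finite range and $e_j$ varies slowly, $V(\Phi_0e_j)$ differs from $(V\Phi_0)e_j$ by $O(1/L)$ in norm. So the field $v\,(V\Phi_0)$ serves for $r+1$, which proves (\ref{local}).

The same covariance bound shows that $(e_{j'},\Phi e_j)\to\av\Phi\delta_{j'j}$ in mean square. By (\ref{local}), the numbers $\av\Phi$ belonging to $\epsilon$ and $\epsilon'$ differ by at most $\epsilon+\epsilon'$, so they converge as $\epsilon\to0$. Summing over $r$, we conclude that $\Sigma\to w_\lambda E$ in probability, where the number $w_\lambda$ is non-random and independent of $J$. The left side of (\ref{fesh}) is bounded by $1/(1-\lambda)$. Therefore
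\begin{equation}\label{hom}
Z_e(\lambda\tilde u)-\big(e,(1-w_\lambda U)^{-1}e\big)\to0
\end{equation}
in probability and boundedly, uniformly over macroscopic unit vectors $e$.

First take $e=e_0$, which corresponds to $g=0$. Then $Z_e\to z_\lambda=1/(1-w_\lambda)$. By (\ref{unif}), $z_\lambda$ has a limit $z_*$ as $\lambda\to1$, and by (\ref{Gamma}), $\re(2z_*-1)>0$. Using (\ref{unif}) again with $\mathcal F=\exp(-2\omega Z)$ gives
\[
\lim_{L\to\infty}\av{\exp(-i\omega\xi)}=\exp[-\omega(2z_*-1)],\qquad\omega>0.
\]
This is a Cauchy law of positive width. Since $\xi=(T-\mu)/\gamma$, we have proved (i), which defines $\tau_*$.

The variable $T$ does not depend on the reference. We may therefore repeat the argument with $\tau=\tau_*$, for which $z_*=1$ and $w_\lambda\to0$. Equations (\ref{unif}) and (\ref{hom}) now give
\begin{equation}
\lim_{L\to\infty}\lim_{\lambda\to1}\av{\mathcal F}_\lambda=\mathcal F(1)
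\end{equation}
for both choices of $\mathcal F$, uniformly over macroscopic unit vectors $e$. The exponential gives (ii).

The choice $\mathcal F=Z$ shows that $\lim_{\lambda\to1}E\av{\Xi_\lambda}E$ tends to zero as $L\to\infty$. For the real or imaginary part of a Fourier amplitude $N^{-1}\sum_\alpha S^\alpha\exp(-ik\cdot\alpha)$ with $j\in J$, the vector $d$ is macroscopic and has norm $O(N^{-1/2})$. So (\ref{abel}) gives (iii).

\head{Discussion}
For these arrays the equations obeyed by the mean stress are
\begin{gather}
\nabla\cdot\sigma=g,\\
(\partial_1^2-\partial_2^2)\frac{\partial W}{\partial a}+2\partial_1\partial_2\frac{\partial W}{\partial b}=0.\label{SV}
\end{gather}
The second follows by varying $\sum W$ along the solutions $(a,b)=(\hat n\psi,-\hat m\psi)$ of the homogeneous Eq.~(\ref{mnq}). It is the compatibility condition of elasticity, although the grains are rigid and no strain was introduced. In the elliptical ensemble these equations are exact, with $\partial_l\to i\kappa_l$, for arbitrary anisotropy and inhomogeneity. For general disorder they hold at long wavelengths with $\tau=\tau_*$.

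The hyperbolic and elliptic descriptions thus refer to different objects. Each sample obeys an FPA relation (\ref{T}), but its coefficient stays random however large the sample is. Replacing it by a fixed number, as in the mean-field closure of Ref.~\cite{EG} or any decoupling of stress from geometry \cite{Blum}, fails for these arrays even when the angular density is sharply peaked. The elliptic equation (\ref{SV}), of the type proposed in Ref.~\cite{DS}, is correct for the ensemble mean but not for a single sample.

Our proofs concern 2-D arrays with one contact topology and independent cells, and the angular density must be positive everywhere. They use periodic boundaries, and do not apply to a pile integrated downwards from a free surface, which is the setting of Ref.~\cite{Claudin}. The pressure needed to keep every contact closed depends on the sample, and we claim no bound on it that is uniform in $L$. Whether the same laws hold for packings with random topology, or in 3-D, remains open.

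\begin{thebibliography}{99}
\bibitem{EG} S. F. Edwards and D. V. Grinev, Phys. Rev. Lett. {\bf 82}, 5397 (1999).
\bibitem{FPA} J. P. Wittmer, M. E. Cates and P. Claudin, J. Phys. I (France) {\bf 7}, 39 (1997).
\bibitem{BB} R. C. Ball and R. Blumenfeld, Phys. Rev. Lett. {\bf 88}, 115505 (2002).
\bibitem{Blum} R. Blumenfeld, cond-mat/0312313; \emph{The unusual problem of upscaling isostaticity theory for granular matter}, arXiv:2002.12033.
\bibitem{DS} E. DeGiuli and C. Schoof, EPL {\bf 105}, 28001 (2014).
\bibitem{Claudin} P. Claudin, J.-P. Bouchaud, M. E. Cates and J. P. Wittmer, Phys. Rev. E {\bf 57}, 4441 (1998).
\bibitem{gauge} J. N. Nampoothiri et al., Phys. Rev. Lett. {\bf 125}, 118002 (2020).
\bibitem{Lloyd} P. Lloyd, J. Phys. C {\bf 2}, 1717 (1969).
\bibitem{Mello} P. A. Mello, P. Pereyra and T. H. Seligman, Ann. Phys. (N.Y.) {\bf 161}, 254 (1985); P. W. Brouwer, Phys. Rev. B {\bf 51}, 16878 (1995).
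\bibitem{AW} M. Aizenman and S. Warzel, Probab. Theory Relat. Fields {\bf 163}, 61 (2015).
\bibitem{Yan} L. Yan, J.-P. Bouchaud and M. Wyart, \emph{Edge mode amplification in disordered elastic networks}, arXiv:1608.07222.
\bibitem{Astala} K. Astala, S. Rohde, E. Saksman and T. Tao, arXiv:2006.11602; O. Ivrii and V. Markovi\'c, arXiv:1905.07932.
\bibitem{Bourgain} J. Bourgain, \emph{On a homogenization problem}, arXiv:1705.06174, following a note of I. M. Sigal.
\end{thebibliography}

\end{document}
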